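\documentclass[11pt, reqno, oneside]{amsart}
\usepackage[a4paper, total={6in, 9.1in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}

\title[One actuator and one sensor]{Determining a Riemannian manifold and a reaction term from one actuator and one sensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

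\begin{document}

\begin{abstract}
We consider a semilinear heat equation on a closed Riemannian manifold, driven by one scalar input and observed through one scalar output, such as the temperature at a single point. The manifold, the reaction term, the initial data, the actuator and the sensor are all unknown. We prove that the response to small inputs, over an arbitrarily short time, determines all of them up to an isometry and an affine change of the state. The reaction term is analytic in the state and is a nonlinear polynomial over the actuator, and the actuator satisfies an explicit condition that holds on an open dense set of profiles. For strictly increasing reaction terms, one time series already determines the medium. The corresponding statement for linear equations is false. The proof uses successive linearization around unknown trajectories to turn the single channel into sources and sensors on an open set, and then steers the system to stationary states.
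\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Mathematical setup and statement of the main results}

This paper asks how much of a nonlinear diffusive medium can be learned with one heater and one thermometer. We first describe the forward model. Let $(M,g)$ be a smooth, closed, connected Riemannian manifold of dimension $n\geq 2$, with Laplace--Beltrami operator $\Delta$. All functions are real valued. For $T>0$, consider
\begin{equation}\label{eq:main}
\begin{cases}
\p_t u-\Delta u+b(x,u)=h(t)\chi(x) &\text{ in } M\times(0,T),\\
u(x,0)=u_0(x) &\text{ in } M,
\end{cases}
\end{equation}
where $u_0\in C(M)$. The function $\chi\in C^\infty(M)$ is the fixed profile of the \emph{actuator}, and the scalar function $h$ is the input. The \emph{sensor} is a nonzero finite signed measure $\eta$ on $M$, for instance a Dirac mass. We call $\cS=(M,g,b,u_0,\chi,\eta)$ a \emph{system}. Its \emph{input--output map} is
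\begin{equation}\label{eq:IO}
\Lambda_{\cS}(h)(t)=\int_M u_h(x,t)\,d\eta(x),\qquad 0<t<T,
\end{equation}
where $u_h$ solves \eqref{eq:main}. Both $h$ and $\Lambda_\cS(h)$ are functions of time only. The observer does not know the dimension of $M$, the shape of the actuator or the position of the sensor. We study two questions.
\begin{itemize}
\item \textbf{Inverse Problem 1.} Is the system $\cS$ determined by $\Lambda_\cS$?
\item \textbf{Inverse Problem 2.} Is the medium $(M,g,b)$ determined by the output of a single input?
\end{itemize}

We work in the following class.

\begin{defi}[Admissible systems]\label{def:adm}
A system is admissible if the following hold.
\begin{itemize}
\item[(i)] $b\in C^\infty(M\times\R)$, and $y\mapsto b(\cdot,y)$ is real analytic on $\R$ with values in $C(M)$.
\item[(ii)] There is an integer $m\geq2$ such that $b(x,\cdot)$ is a polynomial of degree at most $m$ whenever $\chi(x)\neq0$, and $\beta\chi\not\equiv0$, where $\beta=\p_y^mb(\cdot,0)/m!$.
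\item[(iii)] The solution with $h=0$ exists for all $t\geq0$ and is bounded.
\end{itemize}
\end{defi}

The initial data need not be small, and $b(x,0)$ may contain an unknown source. Examples are the Allen--Cahn term $y^3+q(x)y-f(x)$ with any $u_0$, and the Fisher--KPP term $y^2-q(x)y$ with $u_0\geq0$. For an admissible system, $\Lambda_\cS(h)$ is defined for all small $h\in C_c^\infty(0,T)$.

Symmetric systems cannot always be identified; see Theorem \ref{thm:non}. We exclude them by a condition at one point. Set
\begin{equation}\label{eq:rhoL}
\rho=|\beta|^{\frac1{m-1}}|\chi|,\qquad L=\Delta-\frac{2}{m-1}\nabla\log|\beta|\cdot\nabla\quad\text{on }\{\beta\neq0\}.
\end{equation}

\begin{defi}[Nondegenerate actuators]\label{def:nondeg}
The actuator is nondegenerate if $\rho$ attains its maximum at exactly one point, and the differentials of $L\rho,L^2\rho,\dots,L^n\rho$ are linearly independent at that point.
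\end{defi}

If $\beta$ is constant, the condition says that $|\chi|$ has a single peak, at which $\Delta\chi,\dots,\Delta^n\chi$ are local coordinates. On every manifold it holds for an open dense set of profiles, and their supports may be as small as we like (Lemma \ref{lem:generic}).

Two systems $\cS_j=(M_j,g_j,b_j,u_{0,j},\chi_j,\eta_j)$, $j=1,2$, are called \emph{equivalent} if there are an isometry $\Phi:M_1\to M_2$, a constant $\kappa\neq0$ and a function $\delta\in C^\infty(M_1)$ such that
\begin{gather}
b_1(x,\kappa y+\delta(x))=\kappa\, b_2(\Phi(x),y)+\Delta\delta(x)\quad\text{ on } M_1\times\R,\label{eq:gauge1}\\
\chi_1=\kappa\,\chi_2\circ\Phi,\qquad \kappa\,\Phi_*\eta_1=\eta_2,\qquad \int_{M_1}\delta\,d\eta_1=0,\label{eq:gauge2}\\
u_{0,1}=\kappa\, u_{0,2}\circ\Phi+\delta.\label{eq:gauge3}
\end{gather}
In this case the substitution $u_1=\kappa u_2\circ\Phi+\delta$ carries one equation into the other and preserves the output. Our answer to \textbf{Inverse Problem 1} is that nothing else is lost.

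\begin{thm}[Simultaneous recovery from one actuator and one sensor]\label{thm:main}
Let $\cS_1$ and $\cS_2$ be admissible systems with nondegenerate actuators, and let $T>0$. Then
\begin{equation}\label{eq:same}
\Lambda_{\cS_1}(h)=\Lambda_{\cS_2}(h)\quad\text{ on }(0,T)
\end{equation}
holds for all $h\in C_c^\infty(0,T)$ with sufficiently small supremum norm if and only if $\cS_1$ and $\cS_2$ are equivalent.
\end{thm}

The affine gauge disappears when the form of the nonlinearity is fixed.

\begin{cor}[The Allen--Cahn equation]\label{cor:AC}
In Theorem \ref{thm:main}, let $b_j=y^3+q_j(x)y-f_j(x)$ and let $\eta_j$ be positive measures. Then \eqref{eq:same} implies that there is an isometry $\Phi:M_1\to M_2$ with
\[
(q_1,f_1,u_{0,1},\chi_1)=(q_2,f_2,u_{0,2},\chi_2)\circ\Phi\quad\text{ and }\quad \Phi_*\eta_1=\eta_2 .
\]
\end{cor}

Indeed, the coefficients of $y^3$ and $y^2$ in \eqref{eq:gauge1} give $\kappa^2=1$ and $\delta=0$, and \eqref{eq:gauge2} then gives $\kappa=1$.

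Our next result answers \textbf{Inverse Problem 2} for strictly increasing reaction terms.

\begin{thm}[Recovery from one time series]\label{thm:single}
There is a bounded function $h_*\in C^\infty(0,\infty)$ with the following property. Let $\cS_1$ and $\cS_2$ be admissible systems with nondegenerate actuators and $\inf_{M_j\times\R}\p_yb_j>0$. If their outputs for the input $h_*$ agree on $(0,\infty)$, then \eqref{eq:gauge1} and \eqref{eq:gauge2} hold for some $\Phi$, $\kappa$ and $\delta$.
\end{thm}

\begin{rmk}
We add two comments on the hypotheses.
\begin{itemize}
\item[(a)] No assumption is made on curvature, geodesics or eigenfunctions, and the sensor may be far from the actuator. By Theorem \ref{thm:non}, neither the nonlinearity nor either half of Definition \ref{def:nondeg} can be dropped.
\item[(b)] Our method needs $b$ to be a polynomial over the actuator. We do not know whether an arbitrary non-affine analytic term suffices there. We prove no stability estimate.
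\end{itemize}
\end{rmk}

\subsection{Background and discussion}

A device has finitely many actuators and sensors, so it is natural to ask whether finitely many scalar channels can identify a spatially varying medium. In one space dimension, signals recorded at a point do determine variable coefficients; see Pierce \cite{Pierce} for linear equations and Roques and Cristofol \cite{RC} for reaction--diffusion equations. In higher dimensions the linear problem is a variant of Kac's question \cite{Kac}, and it inherits the isospectral counterexamples of Sunada \cite{Sunada}. There are even non-congruent drums that sound the same when struck at corresponding points \cite{BCDS}.

The positive results for unknown manifolds use infinitely many channels. The boundary control method of Belishev and Kurylev \cite{BK} recovers a manifold from sources and observations on a common open set \cite{HLOS,SS}. A solution of the elliptic problem with data on one boundary patch was recently announced in \cite{OpenAI}. For the heat equation one specially designed source is enough \cite{HLYZ}; see also \cite{Kian}. That source varies in space, and its response is recorded on an open set. When the two open sets are disjoint, uniqueness is known under a lower bound for eigenfunctions \cite{LNOY}, and Ylinen \cite{Ylinen} has shown that it fails in general.

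Linearization was introduced for semilinear parabolic inverse problems by Isakov \cite{Isakov}. Since the work of Kurylev, Lassas and Uhlmann \cite{KLU}, higher order linearization has been used to weaken the required data. For instance, \cite{FKU} recovers a reaction term in a known domain from an arbitrary boundary patch. Closest to our setting is the theorem of Tzou \cite{Tzou}, in which a semilinear wave is observed at a single point, while the sources range over all small functions on an open set. We know of no earlier uniqueness theorem for general smooth media in dimension $n\geq2$ in which both the input and the output have finitely many components. Theorem \ref{thm:main} needs one of each.

Our starting point is the work of Lin, Liu, Liu and Zhang \cite{LLLZ}, who recover a nonlinearity together with the initial data in a known domain. They linearize successively around a solution that is itself unknown, use controls to reach a convenient state, and obtain the initial data last, by unique continuation. We follow this scheme, but use the linearizations to create new sources. A short pulse of height $k$ changes the equation at an unknown state $u$ by
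\[
k\big(\Delta\chi-\chi\,\p_yb(x,u)\big)-\sum_{r=2}^m\frac{k^r}{r!}\,\chi^r\,\p_y^rb(x,u).
\]
Each order in $k$ can be switched on separately and acts as a new actuator. Repeating this produces an algebra of profiles that is closed under $L$. The algebra matches the points of the two manifolds near the peaks. The actuators that depend on $u$ then serve as sensors.

Several tools come from elsewhere. Enlarging a set of controls through the nonlinearity is the saturation method of Jurdjevic and Kupka \cite{JK}, developed for partial differential equations by Agrachev and Sarychev \cite{AS} and Nersesyan \cite{Ner}. Sets of indistinguishable states are basic in realization theory \cite{Sussmann}. Matching points through the values of a family of functions is in the spirit of the Poisson embedding \cite{LLS}. The stabilization in Section \ref{sec:4} is classical \cite{Triggiani}, and we use \cite{SS} to pass from local to global information.

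Section \ref{sec:2} treats the forward problem and constructs the additional actuators. Section \ref{sec:3} compares the two systems near the peaks. Section \ref{sec:4} contains the proofs of Theorems \ref{thm:main} and \ref{thm:single} and the counterexamples. The appendix states the quoted results and proves that nondegeneracy is generic.

\section{Well-posedness and invariant sets of the forward problem}\label{sec:2}

From here until the end of the proof of Theorem \ref{thm:main}, we assume its hypotheses and \eqref{eq:same}. It is convenient to regard the two systems as a single one on the disjoint union $M=M_1\sqcup M_2$. We let $b$, $\chi$ and $u_0$ be equal to $b_j$, $\chi_j$ and $u_{0,j}$ on $M_j$, and we set
\[
\langle\eta,u\rangle=\int_{M_1}u\,d\eta_1-\int_{M_2}u\,d\eta_2 .
\]
The output of the combined system is then zero. Let $m=\max\{m_1,m_2\}$, where $m_j$ is the degree in Definition \ref{def:adm}, and let $X=C(M)$.

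The Laplacian generates an analytic contraction semigroup on $X$. The map $B(u)=b(\cdot,u(\cdot))$ is analytic on $X$ and Lipschitz on bounded sets. Hence
\begin{equation}\label{eq:free}
\p_tu=\Delta u-B(u)
\end{equation}
defines a local semiflow $S_t$ on $X$, whose existence time is bounded below on bounded sets. Solutions are smooth for $t>0$. They depend analytically on $t>0$, on the initial data, and on parameters entering the nonlinearity analytically \cite[Section 3.4]{Henry}. The implicit function theorem, applied to Duhamel's formula, also shows that the solution of \eqref{eq:main} exists on $[0,T]$ for $h$ in a ball of $L^1(0,T)$ around zero and is analytic in $h$ there.

\subsection{Silent states}

Write $K_su=u+s\chi$ for the effect of an impulse. For $N\geq0$, set
\[
\Theta_N(u;\tau,s)=\big\langle\eta,\,S_{\tau_N}K_{s_N}\cdots S_{\tau_1}K_{s_1}S_{\tau_0}u\big\rangle .
\]
Given $N$ and $R$, there is $\epsilon>0$ such that $\Theta_N$ is defined and analytic on
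\begin{equation}\label{eq:box}
\{\norm{u}_X<R\}\times(0,\epsilon)^{N+1}\times(-\epsilon,\epsilon)^N .
\end{equation}
Let $\cZ_N$ be the set of $u$ for which $\Theta_N(u;\tau,s)=0$ for all sufficiently small $(\tau,s)$. We call the elements of $\cZ=\bigcap_N\cZ_N$ \emph{silent states}. An evolution equation \emph{preserves} $\cZ$ if every solution starting in $\cZ$ stays in $\cZ$ as long as it exists.

\begin{lem}\label{lem:Z}
The set $\cZ$ is closed in $X$ and has the following properties.
\begin{itemize}
\item[(a)] If an analytic map from a connected open set $D\subset\R^k$ to $X$ sends a nonempty open subset into $\cZ$, then it sends $D$ into $\cZ$.
\item[(b)] $u_0\in\cZ$, and $\langle\eta,u\rangle=0$ for all $u\in\cZ$.
\item[(c)] Equation \eqref{eq:free} preserves $\cZ$, and $\cZ+\R\chi=\cZ$.
\end{itemize}
\end{lem}

\begin{proof}
By analyticity in $(\tau,s)$, the set $\cZ_N\cap\{\norm u_X<R\}$ is the common zero set of the analytic functions $\Theta_N(\cdot\,;\tau,s)$, with $(\tau,s)$ as in \eqref{eq:box}. So $\cZ_N$ is closed. Moreover, the points of $D$ that have a neighborhood mapped into $\cZ_N$ form an open and relatively closed set. Thus (a) holds for each $\cZ_N$, and hence for $\cZ$.

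Let $h\in C_c^\infty(0,T)$ be small in $L^1$. The output of the combined system for the input $\lambda h$ is analytic in $\lambda\in[0,1]$ and vanishes for small $\lambda$. It therefore vanishes for $\lambda=1$. Letting $h$ concentrate to a finite sum of small Dirac masses gives $u_0\in\cZ$. The second claim in (b) follows from $\Theta_0=0$ as $\tau_0\to0$.

Let $u\in\cZ$ and fix $N$. For small $t$ we have $S_tu\in\cZ_N$, by absorbing $t$ into $\tau_0$. For small $s$ we have $u+s\chi\in\cZ_N$, by letting $\tau_0\to0$ in $\Theta_{N+1}$. Property (a) for $\cZ_N$ extends these inclusions to the whole interval of existence and to all $s\in\R$. Since $N$ is arbitrary, (c) follows.
\end{proof}

Since $\cZ$ is closed, an autonomous equation preserves $\cZ$ as soon as it does so for a short time from each point of $\cZ$.

\begin{lem}[Averaging]\label{lem:avg}
Let $A=\Delta$ or $A=0$, and let $Y_1,\dots,Y_k:X\to X$ be Lipschitz on bounded sets. If each equation $\p_tu=Au+Y_i(u)$ preserves $\cZ$, then so does $\p_tu=Au+\sum_i\theta_iY_i(u)$ whenever $\theta_i\geq0$ and $\sum_i\theta_i=1$.
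\end{lem}

\begin{proof}
Let $u$ solve the averaged equation on $[0,t_1]$, with $u(0)\in\cZ$. Divide $[0,t_1]$ into $N$ equal intervals, and use $Y_i$ during the fraction $\theta_i$ of each one. Let $\theta_i^N$ be the indicator of the times when $Y_i$ is used, and let $u^N$ be the resulting solution with $u^N(0)=u(0)$. Then $u^N$ stays in $\cZ$, and
\[
u^N(t)-u(t)=\sum_i\int_0^te^{(t-s)A}\Big[\theta_i^N\big(Y_i(u^N)-Y_i(u)\big)+(\theta_i^N-\theta_i)Y_i(u)\Big]ds .
\]
The function $e^{(t-s)A}Y_i(u(s))$ is uniformly continuous in $(t,s)$, so the contribution of the last term tends to zero uniformly in $t$. By Gronwall's inequality, $u^N$ exists on $[0,t_1]$ for large $N$ and converges to $u$.
\end{proof}

\subsection{Successive linearization at unknown states}

A \emph{polynomial field} is a function $Y(x,y)=\sum_{k=0}^dc_k(x)y^k$ with $c_k\in X$. It acts on states by $Y(u)=Y(\cdot,u(\cdot))$. Let $\fg$ be the set of polynomial fields for which both equations $\p_tu=\pm Y(u)$ preserve $\cZ$. We identify a function $a\in X$ with a field of degree zero, so that $a\in\fg$ means $\cZ+\R a=\cZ$. In particular, $\chi\in\fg$.

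\begin{lem}\label{lem:g}
The set $\fg$ is a vector space, closed under uniform convergence of the coefficients when the degree stays bounded. Moreover:
\begin{itemize}
\item[(a)] If $Y,Z\in\fg$ and $Y$ has degree at most one, then $[Y,Z]:=Y\p_yZ-Z\p_yY\in\fg$.
\item[(b)] If $f$ is a continuous function of time with values in $X\cap\fg$, then $\p_tu=\Delta u-B(u)+f(t)$ preserves $\cZ$.
\end{itemize}
\end{lem}

\begin{proof}
Rescaling time gives scalar multiples, and Lemma \ref{lem:avg} with $A=0$ gives sums. Closedness follows from the continuous dependence of the flow on the coefficients.

In (a), the flow of $Y$ is global, is affine in $y$, and maps $\cZ$ onto $\cZ$. The pullback $Z_t$ of $Z$ under this flow is therefore an element of $\fg$ of the same degree as $Z$. Hence $[Y,Z]=\lim_{t\to0}(Z_t-Z)/t\in\fg$.

For (b), evolve by \eqref{eq:free} and add $f(i/N)/N$ to the state at each time $i/N$. The state remains in $\cZ$. In Duhamel's formula this replaces $\int_0^te^{(t-s)\Delta}f(s)\,ds$ by a Riemann sum, so these approximations converge by Gronwall's inequality.
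\end{proof}

The next lemma isolates the first order response to a pulse. The higher orders will be obtained from it by taking brackets.

\begin{lem}[New actuators]\label{lem:lin}
Let $\varphi\in C^\infty(M)$ and suppose that $a=\varphi\chi\in\fg$. Then
\[
Z_a:=\Delta a-a\,\p_yb\in\fg .
\]
\end{lem}

\begin{proof}
Since $b$ is a polynomial of degree at most $m$ where $a\neq0$, we have
\[
k\Delta a-B(u+ka)=-B(u)+\sum_{r=1}^mk^rW_r(u),\qquad k\in\R,
\]
where $W_1=Z_a$ and $W_r=-a^r\p_y^rb/r!$ for $r\geq2$ are polynomial fields. Consider
\begin{equation}\label{eq:theta}
\p_tu=\Delta u-B(u)+\sum_{r=1}^m\theta_rW_r(u),\qquad\theta\in\R^m .
\end{equation}
For $\theta=(k,k^2,\dots,k^m)$, the translation $u\mapsto u+ka$ turns \eqref{eq:theta} into \eqref{eq:free}. Hence \eqref{eq:theta} preserves $\cZ$ for such $\theta$. By Lemma \ref{lem:avg}, it does so for all $\theta$ in the convex hull of this curve. The curve lies in no affine hyperplane, so its convex hull has an interior point.

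Fix initial data in $\cZ$ and a large ball in $\R^m$. For small $t$, the solution at time $t$ is defined and analytic for $\theta$ in that ball. By Lemma \ref{lem:Z}(a), it lies in $\cZ$. Thus \eqref{eq:theta} preserves $\cZ$ for every $\theta\in\R^m$.

Take $\theta=(\pm1/\epsilon,0,\dots,0)$ and rescale time. It follows that
\[
\p_tu=\epsilon\big(\Delta u-B(u)\big)\pm Z_a(u)
\]
preserves $\cZ$ for all $\epsilon>0$. As $\epsilon\to0$, the operators $e^{\epsilon t\Delta}$ tend strongly to the identity. By Duhamel's formula and Gronwall's inequality, the solutions converge to those of $\p_tu=\pm Z_a(u)$. Since $\cZ$ is closed, $Z_a\in\fg$.
\end{proof}

We read off information from $\fg$ through an integral identity.

\begin{lem}[Integral identity]\label{lem:orth}
Let $u$ solve \eqref{eq:free} on $[0,t_1]$, with $u(0)\in\cZ$. There is $z\in C^\infty(M\times(0,t_1))$, vanishing on no nonempty open set, such that
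\begin{equation}\label{eq:orth}
\int_Mz(x,t)\,Y(x,u(x,t))\,dV=0\qquad\text{for all } Y\in\fg\text{ and }0<t<t_1 .
\end{equation}
\end{lem}

\begin{proof}
Let $z$ solve $-\p_tz-\Delta z+\p_yb(x,u)z=0$ with the measure $\eta$ as final data at $t=t_1$. Denote the flow of $Y$ by $e^{sY}$. For small $s$ we have $\langle\eta,S_{t_1-t}\,e^{sY}u(t)\rangle=0$, and differentiation at $s=0$ gives \eqref{eq:orth}. If $z$ vanished on an open subset of $M_j\times(0,t_1)$, it would vanish on all of $M_j\times(0,t_1)$ by Proposition \ref{prop:ucp}. Letting $t\to t_1$ would give $\eta_j=0$.
\end{proof}

\section{Unique determination near the actuator}\label{sec:3}

We may assume that $m=m_1\geq m_2$. On $M$, set
\[
\beta=\p_y^mb(\cdot,0)/m!,\qquad\alpha=\beta\chi^{m-1},\qquad\rho=|\alpha|^{\frac1{m-1}},
\]
and define $L$ by \eqref{eq:rhoL}. If $m_2<m$, then $\rho=0$ on $M_2$. If $m_2=m$, we may assume that $\max_{M_1}\rho\geq\max_{M_2}\rho$. Choose $r>0$ slightly smaller than $\max_{M_1}\rho$, and put
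\[
\Omega=\{\rho>r\},\qquad\Omega_j=\Omega\cap M_j,\qquad n_j=\dim M_j .
\]
By nondegeneracy, we can choose $r$ so that $(L\rho,\dots,L^{n_j}\rho)$ is a coordinate chart on $\Omega_j$ for $j=1,2$. At this stage $\Omega_2$ may be empty, but $\Omega_1$ is not.

\subsection{An algebra of actuators}

Define
\[
\cB=\{\varphi\in C^\infty(M):\varphi\chi\in\fg\},\qquad\cA=\cB\cap C_c^\infty(\Omega).
\]

\begin{lem}\label{lem:alg}
The space $\cA$ is an algebra with the following properties.
\begin{itemize}
\item[(a)] $F(\alpha)\in\cA$ for every $F\in C^\infty(\R)$ that vanishes near $[-r^{m-1},r^{m-1}]$.
\item[(b)] There is $c\in C^\infty(M)$ such that $\varphi\,(y+c)\in\fg$ for all $\varphi\in\cA$.
\item[(c)] $L\cA\subset\cA$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\varphi\in\cB$. By Lemma \ref{lem:g}(a), the operation $Z\mapsto[\chi,Z]=\chi\p_yZ$ maps $\fg$ to itself. Applying it $m-2$ times to the field of Lemma \ref{lem:lin}, we obtain
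\begin{equation}\label{eq:Y}
Y_\varphi:=-\frac1{m!}\,\chi^{m-2}\p_y^{m-2}Z_{\varphi\chi}=\alpha\varphi\,y+c_\varphi\in\fg,
\end{equation}
where $c_\varphi$ is smooth and supported in $\supp\varphi$. For $\varphi'\in\cB$ we have $[\varphi'\chi,Y_\varphi]=\alpha\varphi\varphi'\chi$. Therefore
\begin{equation}\label{eq:prod}
\varphi,\varphi'\in\cB\quad\Longrightarrow\quad\alpha\varphi\varphi'\in\cB .
\end{equation}
Since $1\in\cB$, this gives $\alpha\cB\subset\cB$. By polynomial approximation and the closedness of $\fg$, we get $F(\alpha)\cB\subset\cB$ for every $F\in C^\infty(\R)$. This proves (a). Choose $\vartheta=F(\alpha)$ with $\alpha\vartheta=1$ on $\Omega$. For $\varphi,\varphi'\in\cA$ we have $\varphi\varphi'=\vartheta\cdot\alpha\varphi\varphi'$, so $\cA$ is an algebra by \eqref{eq:prod}.

Put $c=c_\vartheta$, so that $Y_\vartheta=y+c$ on $\Omega$. Let $Z\in\fg$ have coefficients supported in $\Omega$, and expand it as $Z=\sum_kZ^{(k)}(y+c)^k$. Then
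\[
[Y_\vartheta,Z]=\sum_k(k-1)Z^{(k)}(y+c)^k .
\]
The numbers $k-1$ are distinct. Iterating the bracket and inverting a Vandermonde matrix, we find that each term $Z^{(k)}(y+c)^k$ belongs to $\fg$.

Now let $\varphi\in\cA$. The term of degree one of $Z=Y_{\vartheta\varphi}$ is $\varphi(y+c)$, which proves (b). The term of degree zero of $Z=Z_{\varphi\chi}$ is $\chi P\varphi$, where
\[
P\varphi=\chi^{-1}\Delta(\varphi\chi)-\p_yb(x,-c(x))\,\varphi .
\]
Hence $P\cA\subset\cA$. By (a), there are $\xi,\xi'\in\cA$ equal to $1/\rho$ and $\rho$, respectively, near $\supp\varphi$. Since $|\chi|/\rho=|\beta|^{-1/(m-1)}$, we compute
\[
P(\varphi\xi)-\varphi P\xi=\xi\Delta\varphi+2\chi^{-1}\nabla(\xi\chi)\cdot\nabla\varphi=\rho^{-1}L\varphi .
\]
The left-hand side lies in $\cA$. Multiplying by $\xi'$ proves (c).
\end{proof}

\subsection{Matching the points and the states}

\begin{prop}[Local determination]\label{prop:local}
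There are nonempty connected open sets $\omega_j\subset M_j$, an isometry $\psi:\omega_1\to\omega_2$, a constant $\kappa\neq0$ and a function $\delta_0$ on $\omega_1$ such that:
\begin{itemize}
\item[(a)] $(\kappa\,a\circ\psi,\,a)\in\fg$ for every $a\in C_c(\omega_2)$;
\item[(b)] $u_1=\kappa\,u_2\circ\psi+\delta_0$ on $\omega_1$ for every $(u_1,u_2)\in\cZ$.
\end{itemize}
Here a function on $M$ is written as the pair of its restrictions to $M_1$ and $M_2$.
\end{prop}

\begin{proof}
We argue in three steps.

\medskip
\noindent{\it Step 1. Points.}
For $x,x'\in\Omega$, write $x\sim x'$ if $\varphi(x)=\varphi(x')$ for all $\varphi\in\cA$. By Lemma \ref{lem:alg}(a) and (c), on any compact subset of $\Omega$ each of the functions $1$, $\alpha$ and $L^k\rho$ agrees with an element of $\cA$. Equivalent points therefore have the same values of $\alpha$ and of all $L^k\rho$. So each class contains at most one point of $\Omega_1$ and at most one of $\Omega_2$.

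By the Stone--Weierstrass theorem, the uniform closure $\overline\cA$ contains every function in $C_c(\Omega)$ that is constant on classes. Since $\fg$ is closed,
\begin{equation}\label{eq:closure}
\varphi\chi\in\fg\quad\text{ and }\quad\varphi\,(y+c)\in\fg\qquad\text{for all }\varphi\in\overline\cA .
\end{equation}

The points whose class has two elements form a relatively closed subset of $\Omega$, because partners have the same value of $\rho$ and the sets $\{\rho\geq r'\}$, $r'>r$, are compact. Suppose that the complement $O$ of this subset in $\Omega$ is nonempty. Then $C_c(O)\subset\overline\cA$. Apply Lemma \ref{lem:orth} to the solution starting at $u_0$, with $Y=\varphi\chi$ and $\varphi\in C_c(O)$. It gives $z=0$ on $O\times(0,t_1)$, a contradiction.

Hence $\sim$ is the graph of a bijection $\psi:\Omega_1\to\Omega_2$. In particular, $\Omega_2\neq\emptyset$ and $m_2=m$. We have $(L^k\rho)\circ\psi=L^k\rho$ for all $k$, and these functions include a chart on each $\Omega_j$. Thus $\psi$ and its inverse are smooth.

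\medskip
\noindent{\it Step 2. The metric.}
For $\varphi_2\in C_c^\infty(\Omega_2)$, the pair $(\varphi_2\circ\psi,\varphi_2)$ belongs to $\cA$ by \eqref{eq:closure}. Its image under $L$ is then constant on classes, that is,
\[
L(\varphi_2\circ\psi)=(L\varphi_2)\circ\psi .
\]
The second order terms show that $\psi$ is an isometry. The first order terms then show that $\beta/(\beta\circ\psi)$ is locally constant on $\Omega_1$. As $\alpha=\alpha\circ\psi$, the function $\kappa=\chi_1/(\chi_2\circ\psi)$ is locally constant too. Let $\omega_1$ be a component of $\Omega_1$, and let $\omega_2=\psi(\omega_1)$. Then (a) follows from \eqref{eq:closure} with $\varphi_2=a/\chi_2$.

\medskip
\noindent{\it Step 3. The states.}
Let $u$ solve \eqref{eq:free} with $u(0)\in\cZ$, and put $w=u+c$. Insert the two fields in \eqref{eq:closure} into \eqref{eq:orth}, with $\varphi=(\varphi_2\circ\psi,\varphi_2)$ and arbitrary $\varphi_2\in C_c(\omega_2)$. Since $\psi$ preserves volume, we obtain
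\[
z_1\chi_1+(z_2\chi_2)\circ\psi=0,\qquad z_1w_1+(z_2w_2)\circ\psi=0\qquad\text{on }\omega_1\times(0,t_1).
\]
Eliminating $z_2$ gives $z_1\,(w_1-\kappa\,w_2\circ\psi)=0$. As $z_1$ is nonzero on a dense set, $w_1=\kappa\,w_2\circ\psi$. Letting $t\to0$ proves (b), with $\delta_0=\kappa\,c\circ\psi-c$.
\end{proof}

\section{Simultaneous recovery results}\label{sec:4}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
We have already seen that equivalent systems have the same input--output map. The converse is proved in five steps.

\medskip
\noindent{\it Step 1. Normalization at an unknown equilibrium.}
The solution $u(t)=S_tu_0$ is bounded and lies in $\cZ$. The energy
\[
\int_M\Big(\frac12|\nabla u|^2+\int_0^{u}b(x,y)\,dy\Big)dV
\]
is bounded below along it and has derivative $-\norm{\p_tu}^2_{L^2}$. Hence $\p_tu(t_k)\to0$ in $L^2$ for some $t_k\to\infty$. By parabolic regularity, a subsequence of $u(t_k)$ converges in $C^2(M)$ to a smooth equilibrium $e=(e_1,e_2)$. This equilibrium lies in $\cZ$, so
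\begin{equation}\label{eq:offset}
\int_{M_1}e_1\,d\eta_1=\int_{M_2}e_2\,d\eta_2 .
\end{equation}

Use $u_1-e_1$ and $\kappa(u_2-e_2)$ as new unknowns. Transform $b_j$, $u_{0,j}$, $\chi_j$ and $\cZ$ accordingly, replace $\eta_2$ by $\eta_2/\kappa$, and keep the notation. Identify $\omega_1$ and $\omega_2$ through $\psi$, and call this set $\omega$. Now $b_j(x,0)=0$ and $0\in\cZ$. By Proposition \ref{prop:local}, Lemma \ref{lem:g}(b) and \eqref{eq:offset}, the following hold.
\begin{itemize}
\item[(P1)] Every $(u_1,u_2)\in\cZ$ satisfies $u_1=u_2$ on $\omega$ and $\int u_1\,d\eta_1=\int u_2\,d\eta_2$.
\item[(P2)] The set $\cZ$ is invariant under adding $(a,a)$ with $a\in C_c(\omega)$. It is preserved by the pair of equations
\[
\p_tu_j-\Delta u_j+b_j(x,u_j)=f(t),\qquad j=1,2,
\]
for any common continuous source $f$ with values in $C_c(\omega)$.
\end{itemize}

\medskip
\noindent{\it Step 2. The first order linearization at stationary states.}
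Suppose that $(v_1,v_2)\in\cZ$ is a stationary solution of the pair in (P2), with a source $f\in C_c^\infty(\omega)$. Set
\[
V_j=\p_yb_j(x,v_j),\qquad H_j=-\Delta+V_j .
\]
For $a\in C_c^\infty(\omega)$, the solution with source $f$ and initial data $(v_1+\epsilon a,v_2+\epsilon a)$ stays in $\cZ$. Differentiating (P1) at $\epsilon=0$ gives, for all $t>0$,
\begin{equation}\label{eq:lindata}
e^{-tH_1}a=e^{-tH_2}a\ \text{ on }\omega,\qquad\int e^{-tH_1}a\,d\eta_1=\int e^{-tH_2}a\,d\eta_2 .
\end{equation}
By Proposition \ref{prop:BC}, there is an isometry $\Phi:M_1\to M_2$ that extends $\psi$ and satisfies $V_1=V_2\circ\Phi$. An isometry of connected manifolds is determined by its restriction to an open set, so $\Phi$ does not depend on $(v_1,v_2)$.

The pair $(0,0)$ is stationary, so $\Phi$ exists. From now on we identify $M_2$ with $M_1$ through $\Phi$. We have shown that
\begin{equation}\label{eq:pot}
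\p_yb_1(x,v_1(x))=\p_yb_2(x,v_2(x))\quad\text{ on }M_1
\end{equation}
for every stationary pair as above. Write $V=\p_yb_j(x,0)$ and $H=-\Delta+V$.

\medskip
\noindent{\it Step 3. Steering to other stationary states.}
The zero state may be unstable, so we use feedback. Let $\Pi$ be the orthogonal projection onto the span of the eigenfunctions of $H$ with nonpositive eigenvalues. Fix a nonzero $\zeta\in C_c^\infty(\omega)$ with $\zeta\geq0$.

The operator $G=\Pi\zeta\Pi$ is invertible on the finite dimensional space $\Ran\Pi$. Indeed, if $Gv=0$, then $v$ vanishes on $\{\zeta>0\}$. So do all $H^kv$, and hence so does $e^{-tH}v$. Thus $v=0$ by Proposition \ref{prop:ucp}. Choose $\mu$ with $H+\mu>0$, and set
\[
K=\mu\,\zeta\,G^{-1}\Pi,\qquad K^*=\mu\,G^{-1}\Pi\,\zeta .
\]
If $\Pi=0$, take $K=0$. The range of $K$ lies in $C_c^\infty(\omega)$, and $K^*$ annihilates functions that vanish on $\omega$.

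Since $\Pi K=\mu\Pi$, an eigenfunction $v$ of $H+K$ with eigenvalue $\lambda$ satisfies $(H+\mu)\Pi v=\lambda\Pi v$. If $\Pi v\neq0$, then $\lambda>0$. If $\Pi v=0$, then $Hv=\lambda v$, and again $\lambda>0$. Therefore $H+K$ and its adjoint $H+K^*$ have positive spectrum. Both are bounded perturbations of $-\Delta$ with compact resolvent, so their negatives generate exponentially decaying analytic semigroups on $C(M_1)$.

Fix $f\in C_c^\infty(\omega)$. For small $s\in\R$, let $(u_1,u_2)$ be the maximal solution of
\[
\p_tu_j-\Delta u_j+b_j(x,u_j)=sf-Ku_1,\qquad u_j(0)=0,\qquad j=1,2 .
\]
By (P2) it stays in $\cZ$. By (P1), the difference $d=u_2-u_1$ vanishes on $\omega$, so $K^*d=0$. With $N_j(y)=b_j(x,y)-Vy=O(y^2)$, the pair $(u_1,d)$ thus solves
\begin{equation}\label{eq:closed}
\begin{cases}
\p_tu_1+(H+K)u_1=sf-N_1(u_1),\\
\p_td+(H+K^*)d=N_1(u_1)-N_2(u_1+d).
\end{cases}
\end{equation}
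By the implicit function theorem, \eqref{eq:closed} has an equilibrium $(v_s,d_s)$ that is smooth in $s$ and vanishes at $s=0$. The deviation $W$ from this equilibrium solves the exponentially stable linear system on the left of \eqref{eq:closed}, with a right-hand side bounded by $C(|s|+\norm W)\norm W$. Also $\norm{W(0)}=O(|s|)$. For small $s$, Duhamel's formula and Gronwall's inequality show that the solution is global and that $W\to0$.

Consequently $(v_s,v_s+d_s)\in\cZ$ and $d_s=0$ on $\omega$. This pair is stationary, with the common source $f_s=sf-Kv_s\in C_c^\infty(\omega)$.

\medskip
\noindent{\it Step 4. The reaction term.}
By \eqref{eq:pot}, $V_s:=\p_yb_1(x,v_s)=\p_yb_2(x,v_s+d_s)$. Differentiate the two stationary equations in $s$ and subtract. This gives
\[
(-\Delta+V_s)\,\p_sd_s=0\ \text{ on }M_1,\qquad\p_sd_s=0\ \text{ on }\omega .
\]
By Proposition \ref{prop:ucp}, $\p_sd_s=0$, so $d_s=0$. The stationary equations now give
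\[
b_1(x,v_s(x))=b_2(x,v_s(x))\quad\text{ for all small } s .
\]
We have $\p_sv_s|_{s=0}=(H+K)^{-1}f$. At any point $x$ where this function is nonzero, $b_1(x,\cdot)$ and $b_2(x,\cdot)$ agree on an interval, and hence on $\R$ by analyticity.

It remains to show that such points are dense as $f$ varies. Otherwise there is an open set $O$ on which $(H+K)^{-1}f$ vanishes for all $f\in C_c^\infty(\omega)$. We may take $O$ to be a small ball such that $M_1\setminus\overline O$ is connected and meets $\omega$, and such that $Hp=0$ has a positive solution $p$ near $\overline O$. Take a nonzero $\varphi\in C_c^\infty(O)$ with $\varphi\geq0$, and let $z=(H+K^*)^{-1}\varphi$. Then
\[
\int zf\,dV=\int\varphi\,(H+K)^{-1}f\,dV=0\qquad\text{for all } f\in C_c^\infty(\omega).
\]
So $z=0$ on $\omega$, which gives $K^*z=0$ and $Hz=\varphi$. By unique continuation, $z$ is supported in $\overline O$. Then $\int\varphi p\,dV=\int z\,Hp\,dV=0$, a contradiction. Hence $b_1=b_2$ on $M_1\times\R$.

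\medskip
\noindent{\it Step 5. The initial data, the actuator and the sensor.}
Let $(u_1,u_2)$ solve \eqref{eq:free} with initial data in $\cZ$. Since $b_1=b_2$, the difference $u_2-u_1$ solves a linear heat equation whose potential is smooth for $t>0$. It vanishes on $\omega$ by (P1), and so vanishes identically by Proposition \ref{prop:ucp}. Letting $t\to0$, we see that the two components of every element of $\cZ$ are equal. Both $u_0$ and $0+\chi$ lie in $\cZ$, so $u_{0,1}=u_{0,2}$ and $\chi_1=\chi_2$.

By the second identity in \eqref{eq:lindata}, the function $e^{-tH}(\eta_1-\eta_2)$ vanishes on $\omega$ for all $t>0$. Proposition \ref{prop:ucp} gives $\eta_1=\eta_2$.

Finally, we undo the normalization of Step 1. This yields \eqref{eq:gauge1}--\eqref{eq:gauge3} with $\delta=e_1-\kappa\,e_2\circ\Phi$. The condition $\int\delta\,d\eta_1=0$ follows from \eqref{eq:offset} and $\kappa\Phi_*\eta_1=\eta_2$.
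\end{proof}

\subsection{Proof of Theorem \ref{thm:single}}

\begin{proof}
Let $\mathcal E=\{p\in C_c^\infty(0,1):\norm p_\infty\leq1\}$. Choose a sequence $(p_k)$ in $\mathcal E$ such that each $p\in\mathcal E$ is the uniform limit of a subsequence, and set
\[
h_*(t)=\sum_{k\geq1}p_k(t-k^2).
\]
Consider either system, and let $\p_yb\geq\mu>0$. It has an equilibrium $e$, by the argument in Step 1 above. For the input $h_*$, the difference $w=u-e$ solves
\[
\p_tw-\Delta w+\widetilde Vw=h_*\chi\qquad\text{with }\widetilde V\geq\mu .
\]
By the maximum principle, $w$ is global and bounded, and it decays at the rate $e^{-\mu t}$ while $h_*=0$. The pauses become arbitrarily long, so $u(\cdot,k^2)\to e$ uniformly.

Given $p\in\mathcal E$, pass to a subsequence with $p_k\to p$. Then $u(\cdot,k^2+t)$ converges on $0\leq t\leq1$ to the solution with initial data $e$ and input $p$. Thus the two systems, with $u_{0,j}$ replaced by their equilibria, satisfy \eqref{eq:same} with $T=1$. Theorem \ref{thm:main} applies to them.
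\end{proof}

\subsection{Counterexamples}

\begin{thm}[Non-uniqueness]\label{thm:non}
\leavevmode
\begin{itemize}
\item[(a)] There are non-isometric manifolds, with actuators and sensors, whose input--output maps agree for $b_j=0$ and $u_{0,j}=0$, but differ for $b_j=y^3$ and $u_{0,j}=0$.
\item[(b)] Theorem \ref{thm:main} fails if either condition in Definition \ref{def:nondeg} is omitted.
\end{itemize}
\end{thm}

\begin{proof}
(a) Take isospectral, non-isometric closed manifolds \cite{Sunada}, and a unitary operator $J$ that intertwines their Laplacians. It restricts to a topological isomorphism $C^\infty(M_1)\to C^\infty(M_2)$. By Lemma \ref{lem:generic}, we can choose $\chi_1$ so that both $\chi_1$ and $\chi_2=J\chi_1$ are nondegenerate for $b=y^3$. Put $\eta_j=\chi_j\,dV$. For $b_j=0$ the solutions satisfy $u_2=Ju_1$, so the outputs agree. For $b_j=y^3$ the maps differ by Theorem \ref{thm:main}.

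(b) Let $\pi:M_2\to M_1$ be a nontrivial finite Riemannian covering, and let $\cS_1$ be admissible with a nondegenerate actuator. Pull back $b_1$, $u_{0,1}$ and $\chi_1$, and choose $\eta_2$ with $\pi_*\eta_2=\eta_1$. The outputs agree, but the volumes differ. Only the uniqueness of the peak fails for $\cS_2$.

Next, take the round sphere with $b=y^3$, $u_0=0$ and a zonal profile $\chi$ with a single peak at a pole. All solutions are zonal. A Dirac mass on the equator and the uniform probability measure on the equator therefore give the same output, and the two systems are not equivalent. Only the independence condition fails here.
\end{proof}

\appendix

\section{Auxiliary results}

\subsection{Unique continuation and the linear inverse problem}

The first statement combines unique continuation in space \cite{SautScheurer} with backward uniqueness \cite{LM}.

\begin{prop}\label{prop:ucp}
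Let $N$ be a closed connected Riemannian manifold and $I$ an open interval. Let $v,V\in C^\infty(N\times I)$ satisfy $\pm\p_tv-\Delta v+Vv=0$. If $v$ vanishes on a nonempty open subset of $N\times I$, then $v=0$. Likewise, if $V$ is smooth, a solution of $-\Delta v+Vv=0$ on a connected open subset of $N$ vanishes identically as soon as it vanishes on a nonempty open set.
\end{prop}

\begin{prop}\label{prop:BC}
Let $(M_j,g_j)$ be closed and connected, let $V_j\in C^\infty(M_j)$, and put $H_j=-\Delta+V_j$. Let $\psi:\omega_1\to\omega_2$ be a diffeomorphism between nonempty open subsets. Suppose that
\[
e^{-tH_1}(a\circ\psi)=(e^{-tH_2}a)\circ\psi\ \text{ on }\omega_1\qquad\text{for all } a\in C_c^\infty(\omega_2),\ t>0 .
\]
Then $\psi$ extends to an isometry $\Phi:M_1\to M_2$ with $V_1=V_2\circ\Phi$.
\end{prop}

\begin{proof}
Theorem 1.1 of \cite{SS}, with zero magnetic potentials, gives this conclusion under the following hypothesis: for every source in $C_c^\infty(\omega_2\times(0,\infty))$, transported to $\omega_1$ by $\psi$, the solutions of $(\p_t^2+H_j)w=f$ with zero initial data correspond under $\psi$ on $\omega_j\times(0,\infty)$.

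Let $\Pi^j_\lambda$ be the projection onto $\ker(H_j-\lambda)$. By the uniqueness of Dirichlet series, our assumption gives $\Pi^1_\lambda(a\circ\psi)=(\Pi^2_\lambda a)\circ\psi$ on $\omega_1$ for every $\lambda\in\R$. The hypothesis above now follows from the expansion
\[
w(t)=\sum_\lambda\int_0^t\frac{\sin((t-s)\sqrt\lambda)}{\sqrt\lambda}\,\Pi^j_\lambda f(s)\,ds . \qedhere
\]
\end{proof}

\subsection{Generic actuators}

\begin{lem}\label{lem:generic}
Let $E\subset M$ be a compact set with nonempty interior, over which $b(x,\cdot)$ is a polynomial of degree exactly $m\geq2$. Among the smooth functions supported in $E$, the nondegenerate profiles contain an open dense set in the $C^\infty$ topology.
\end{lem}

\begin{proof}
We use $\sigma=|\beta|^{1/(m-1)}\chi$ as the variable, so that $\rho=|\sigma|$. Consider the functions $\sigma$ for which $|\sigma|$ has a unique maximum point $x_0$, with nonsingular Hessian, and for which $d(L^k\sigma)(x_0)$, $1\leq k\leq n$, are independent. They form an open set.

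For density, start with $\sigma\not\equiv0$ and a maximum point $x_0$ of $|\sigma|$. After adding a small bump function, we may assume that $x_0$ is the only maximum point and that the Hessian there is nonsingular. In normal coordinates at $x_0$, let $p_{k,i}=x^i|x|^{2k}$ for $1\leq k,i\leq n$, cut off near $x_0$. Then $d(L^lp_{k,i})(x_0)=0$ for $l<k$, and
\[
d(L^kp_{k,i})(x_0)=\prod_{j=1}^k2j(2j+n)\;dx^i .
\]
Solving a triangular system, we find a linear combination $p=O(|x|^3)$ of the $p_{k,i}$ with $d(L^kp)(x_0)=dx^k$ for $1\leq k\leq n$. For small $\epsilon$, the function $|\sigma+\epsilon p|$ still has its unique maximum at $x_0$, with the same Hessian. The determinant of the covectors $d(L^k(\sigma+\epsilon p))(x_0)$ is a monic polynomial in $\epsilon$. It is therefore nonzero for all small $\epsilon\neq0$.
\end{proof}

\end{document}
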